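\documentclass[a4paper,10pt]{article}
\usepackage[top=70pt,bottom=70pt,left=75pt,right=75pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\vep}{\varepsilon}

\title{An elementary proof of Poissonian correlations for $\alpha n^d$ mod $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the fractional parts of $\alpha n^d$, with $\alpha$ real and $d\ge2$ an
integer. Lutsko, Rome and Technau showed that for $\ell\ge3$ and
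$d>(2\ell)^{4\ell}$ their $\ell$-point correlation is Poissonian for almost every
$\alpha$. We give a short, self-contained proof, which works in the larger range
$d\ge(12\ell)^4(\log d)^2$. The degree therefore needs to grow only polynomially
with $\ell$. In the same range, the exceptional $\alpha$ form a set of Hausdorff
dimension less than $1$.

The proof uses no algebraic geometry. It treats one variable at a time, and rests
on a lemma of linear algebra: passing to a suitable residue class halves the
dimension of a certain space of functions.
\end{abstract}

\section{Introduction}

\subsection{Correlations of monomial sequences}

Let $d\ge2$ and $\ell\ge2$ be integers. For $\alpha\in\R$ write $\cX_\alpha^d$ for
the sequence $(\alpha n^d \bmod 1)_{n\ge1}$. To a bounded, compactly supported
function $f$ on $\R^{\ell-1}$ we attach the correlation sum
\begin{equation}\label{eq:R}
R_N(\alpha,f):=\frac1N\sum_{\vect n\in[N]^\ell}^{\ast}\ \sum_{\vect z\in\Z^{\ell-1}}
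f\big(N(\alpha n_1^d-\alpha n_2^d+z_1),\dots,
      N(\alpha n_{\ell-1}^d-\alpha n_\ell^d+z_{\ell-1})\big),
\end{equation}
in which the star restricts $\vect n$ to vectors with distinct entries. One says
that $\cX_\alpha^d$ has \emph{Poissonian $\ell$-point correlation} if
$R_N(\alpha,f)\to\int f$ as $N\to\infty$, for every $f\in C_c^\infty(\R^{\ell-1})$.
For $\ell=2$, Rudnick and Sarnak \cite{RS} proved this for every $d\ge2$ and almost
every $\alpha$. Higher orders were reached recently by Lutsko, Rome and Technau.

\begin{theorem}[\cite{LRT}]\label{thm:LRT}
If $\ell\ge3$ and $d>(2\ell)^{4\ell}$, then $\cX_\alpha^d$ has Poissonian
$\ell$-point correlation for almost every $\alpha$.
\end{theorem}

Our aim is to give a simple proof of Theorem \ref{thm:LRT}. The argument yields the
following stronger statement.

\begin{theorem}\label{thm:main}
Let $\ell\ge2$ and $d\ge2$ be integers with
\begin{equation}\label{eq:range}
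d\ge(12\ell)^4(\log d)^2 .
\end{equation}
Then $\cX_\alpha^d$ has Poissonian $\ell$-point correlation for almost every $\alpha$.
\end{theorem}

This contains Theorem \ref{thm:LRT}. Indeed, if $\ell\ge3$ and $d>(2\ell)^{4\ell}$,
then $d>(2\ell)^{12}\ge6^{12}$. Hence $d^{1/3}\ge(\log d)^2$ and
$d^{2/3}\ge(2\ell)^8\ge(12\ell)^4$, and \eqref{eq:range} follows.

The conclusion is expected to hold for all $d\ge2$, but for small degrees the
higher correlation sums need not concentrate in $L^2$; see \cite{RS,TW}. Related
sequences for which higher correlations are understood include almost all dilates
of a lacunary integer sequence \cite{RZ}, the sequence $n^\theta$ for almost all
large $\theta$ \cite{TY}, and $\alpha n^\theta$ for small $\theta$ \cite{LT}.

Our variance estimate saves a power of $N$, so it also bounds the dimension of the
exceptional set. For $\ell=2$, a stronger bound valid for all $d\ge2$ is due to
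Aistleitner, Larcher and Lewko \cite{ALL}.

\begin{theorem}\label{thm:dim}
Assume \eqref{eq:range}. The set of $\alpha$ for which $\cX_\alpha^d$ does not have
Poissonian $\ell$-point correlation has Hausdorff dimension at most
$1-\frac{1}{144\ell(d+\ell+1)}$.
\end{theorem}

The following consequence appears in \cite{LRT} for $d>(8\ell)^{16\ell}$.

\begin{corollary}
Assume \eqref{eq:range}. The badly approximable $\alpha$ for which $\cX_\alpha^d$
has Poissonian $\ell$-point correlation form a set of Hausdorff dimension $1$.
\end{corollary}

\begin{proof}
The badly approximable numbers have dimension $1$ by Jarn\'ik's theorem \cite{J},
and removing a set of smaller dimension does not change this.
\end{proof}

\subsection{Counting linear relations between powers}\label{ss:counting}

Put $k:=2\ell$. The variance of \eqref{eq:R} is governed by the equation
\begin{equation}\label{eq:diag}
c_1x_1^d+\dots+c_kx_k^d=0 .
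\end{equation}
Call $\vect x\in[B]^k$ \emph{admissible} if $x_1,\dots,x_\ell$ are distinct and
$x_{\ell+1},\dots,x_k$ are distinct. A \emph{relation} for $\vect x$ is a non-zero
vector $\vect c\in\Z^k$ which satisfies \eqref{eq:diag} and
\begin{equation}\label{eq:sumzero}
c_1+\dots+c_\ell=0=c_{\ell+1}+\dots+c_k .
\end{equation}
Its \emph{size} is $|\vect c|:=\max_i|c_i|$. Let $\cN(B)$ be the number of pairs
$(\vect x,\vect c)$ in which $\vect x\in[B]^k$ is admissible and $\vect c$ is a
relation for $\vect x$ of size at most $B$. Any power saving over $B^k$ will be
enough for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:count}
Assume \eqref{eq:range}. For $B\ge2$ we have $\cN(B)\ll_{d,k}B^{k-\frac1{9k}}$.
\end{theorem}

The approach of \cite{LRT} is to fix $\vect c$ and count rational points on the
hypersurface \eqref{eq:diag}. It needs lower bounds for the degrees of subvarieties,
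building on Salberger \cite{Sal} and Marmon \cite{M}. It then uses a descent through
subvarieties due to Salberger and Wooley \cite{SW}, Salberger's global determinant
method for surfaces \cite{Sal}, and a stratification by vanishing subsums.

We leave $\vect c$ free and choose $x_1,x_2,\dots$ in turn. The main point
(Proposition \ref{prop:powers}) is that, whatever $x_1,\dots,x_{i-1}$ are, very few
$x_i^d$ are combinations of $x_1^d,\dots,x_{i-1}^d$ with rational coefficients of
small height. Each index at which this happens allows about $B$ times as many
relations, but leaves almost $B$ times fewer vectors $\vect x$. A closer look at the
first such index gives the saving. Apart from linear algebra, the only inputs are
Bertrand's postulate, H\"older's inequality and the divisor bound. No result of
\cite{LRT} is used.

\begin{remark}
Lemma \ref{lem:halve} below is a one-variable form of the determinant method of
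Bombieri and Pila \cite{BP}. From Heath-Brown's $p$-adic version \cite{HB} we take
the use of congruences to force a determinant to vanish, and the device of bounding
coefficients by Cramer's rule so that a short list of primes suffices. Repeated
application of the method appears in \cite{SW}, and the idea of bringing it to bear
on correlations modulo $1$ is due to \cite{LRT}. The difference here is that progress
is measured by the dimension of a space of functions on a finite set, instead of the
dimension of a variety. The comparison of linear independence over constants and
over polynomials is reminiscent of the Siegel--Shidlovskii method \cite{Sh}.
\end{remark}

\subsection{Further directions}

We have not optimised \eqref{eq:range}. Proposition \ref{prop:powers} cannot hold
when $d<k$, as one sees by expanding $x^d$ in base $B$. Treating all $\ell$ with a
single degree $d$, and so obtaining the exact gap distribution, will therefore need
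a further idea.

\subsection*{Notation}

For real $B\ge1$, the set of positive integers up to $B$ is $[B]$. We write
$|\cdot|$ for the maximum norm, $\log$ for the natural logarithm,
$e(t):=e^{2\pi it}$, and
$\widehat f(\boldsymbol\xi):=\int f(\vect y)e(-\boldsymbol\xi\cdot\vect y)\,d\vect y$.
The symbols $\ll$ and $O$ have their usual meaning. Unless stated otherwise, implied
constants depend at most on $d$, $\ell$, $\vep$ and the test function $f$. From now
on $k=2\ell\ge4$ and \eqref{eq:range} is in force. Thus $d\ge(6k)^4(\log d)^2$, and
in particular $d>10^5$.

\medskip
\noindent\textbf{Plan of the paper:} Section \ref{s:count} contains the arithmetic,
and ends with the proof of Theorem \ref{thm:count}. Theorem \ref{thm:main} is deduced
in Section \ref{s:main}. Section \ref{s:dim} adds the covering argument needed for
Theorem \ref{thm:dim}.

\section{Proof of Theorem \ref{thm:count}}\label{s:count}

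All spans and dimensions in this section are over $\Q$, and refer to functions on a
finite set of integers. We write $x$ for the identity function. We begin with the
halving lemma.

\begin{lemma}\label{lem:halve}
Let $K\ge2$ and $M\ge1$ be integers, let $H\ge2$, and let $S\subseteq[H]$. Let
$f_1,\dots,f_M\colon S\to\Z$ satisfy $|f_i|\le H$, and let $h$ be the dimension of the
span of the functions
\[
x^jf_i\qquad(0\le j<2K,\ 1\le i\le M).
\]
Then there is a set $S'\subseteq S$, possibly empty, such that the restrictions of
$f_1,\dots,f_M$ to $S'$ span a space of dimension at most $h/2$, and
\[
\#S+1\ll_{K,M}H^{\frac2{K-1}}(\#S'+1).
\]
\end{lemma}

\begin{proof}
In this proof, implied constants depend only on $K$ and $M$. Relabel so that
$f_1,\dots,f_m$ is a maximal subfamily, possibly empty, for which the $2Km$ functions
$x^jf_\nu$ $(0\le j<2K,\ \nu\le m)$ are linearly independent. Then $Km\le h/2$.

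For each $i>m$, these functions together with $f_i,xf_i,\dots,x^{2K-1}f_i$ satisfy a
linear dependence, which must involve one of the latter. Its coefficients solve a
homogeneous linear system in $O(1)$ unknowns, with integer entries bounded by $H^{2K}$.
By Cramer's rule they may be taken to be integers of size at most $H^{O(1)}$. Let
$A\in\Z[X]$ be the product, over $i>m$, of the non-zero polynomials multiplying $f_i$
in these dependences. Then $A\ne0$, $\deg A=O(1)$ and $|A(x)|\le H^{O(1)}$ on $S$.
Moreover, there are $A_{i\nu}\in\Z[X]$ with
\begin{equation}\label{eq:A}
A(x)f_i(x)=\sum_{\nu\le m}A_{i\nu}(x)f_\nu(x)\qquad(x\in S,\ 1\le i\le M).
\end{equation}

Put $r:=Km+1$ and $P:=(rH)^{2/(K-1)}$. For a suitable $C=O(1)$, the product of the
first $C$ primes greater than $P$ exceeds $|A(x)|$ for all $x\in S$. By Bertrand's
postulate these primes are $O(P)$. Thus every $x\in S$, apart from the $O(1)$ roots of
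$A$, lies in one of $O(P)$ residue classes $x_0\bmod p$ with $p>P$ prime and
$p\nmid A(x_0)$. If $S$ consists of roots of $A$, take $S'=\emptyset$. Otherwise choose
the class containing the most elements of $S$, and let $S'$ be the set of those
elements. The bound for $\#S+1$ follows.

It remains to show that every $r\times r$ minor $\Delta$ of the matrix
$(f_i(x))_{x\in S',\,i\le M}$ vanishes, since the rank is then at most $Km\le h/2$.
Multiply the row of $\Delta$ indexed by $x$ by the integer $A(x)$, which is prime to
$p$. By \eqref{eq:A}, with each $A_{i\nu}$ expanded about $x_0$, every column becomes an
integer combination of the columns
\[
\big((x-x_0)^jf_\nu(x)\big)_x\qquad(j\ge0,\ \nu\le m).
\]
The column with label $(j,\nu)$ is divisible by $p^j$. Now expand the determinant by
multilinearity. A non-zero term uses $r$ different labels, so it uses each value of $j$
at most $m$ times. Its values of $j$ therefore add up to at least
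\[
m\big(0+1+\dots+(K-1)\big)+K\ \ge\ r(K-1)/2 .
\]
Hence $\Delta$ is divisible by a power of $p$ greater than $P^{r(K-1)/2}=(rH)^r$. Since
$|\Delta|\le r!\,H^r$, we conclude that $\Delta=0$.
\end{proof}

Repeated halving gives the key estimate.

\begin{proposition}\label{prop:powers}
Let $w_1,\dots,w_{k-1}\in\Z$ and $B\ge2$. Let $S$ be the set of $x\in[B]$ for which
\begin{equation}\label{eq:w}
c_kx^d=c_1w_1+\dots+c_{k-1}w_{k-1}
\end{equation}
holds for some $\vect c\in\Z^k$ with $|\vect c|\le B$ and $c_k\ne0$. Then
$\#S\ll B^{\frac1{9k^2}}$, uniformly in $w_1,\dots,w_{k-1}$.
\end{proposition}

\begin{proof}
Choose one such $\vect c$ for each $x\in S$, and regard $c_1,\dots,c_k$ as functions on
$S$. For $T\subseteq S$ and an integer $t\ge0$, let $V_t(T)$ be the space of functions on
$T$ spanned by the monomials in $x,c_1,\dots,c_k$ of total degree at most $2dt$. Set
\[
K:=\lfloor d^2/2\rfloor,\qquad L:=\lfloor4k\log d\rfloor,\qquad H:=B^{2dL}.
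\]

Any integer $j$ with $0\le j<2K$ can be written as $j=qd+u$ with $0\le q,u<d$. Then
\eqref{eq:w} gives
\[
c_k^d\,x^j=x^u\,c_k^{d-q}\,(c_1w_1+\dots+c_{k-1}w_{k-1})^q ,
\]
and the right-hand side has degree less than $2d$ in $x,c_1,\dots,c_k$. As $c_k$ vanishes
nowhere, multiplication by $c_k^d$ therefore embeds the span of the functions $x^jf$, with
$0\le j<2K$ and $f\in V_t(T)$, into $V_{t+1}(T)$.

Start from $S_L:=S$. For $t=L-1,\dots,0$ in turn, apply Lemma \ref{lem:halve} on the set
$S_{t+1}$ to the monomials of degree at most $2dt$. There are $O(1)$ of them, and their
values are integers bounded by $H$. We obtain $S_t\subseteq S_{t+1}$ with
\begin{equation}\label{eq:step}
\dim V_t(S_t)\le\tfrac12\dim V_{t+1}(S_{t+1}),\qquad
\#S_{t+1}+1\ll H^{\frac2{K-1}}(\#S_t+1).
\end{equation}
By \eqref{eq:range} we have $L\le\sqrt d$. Counting monomials, and using $4\log2>2.7$, we
find that
\[
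\dim V_L(S_L)\le(2dL+1)^{k+1}\le d^{2k+2}\le d^{5k/2}<2^L .
\]
So $V_0(S_0)=\{0\}$. This space contains the constant function $1$, and hence $S_0$ is
empty. The second part of \eqref{eq:step} now gives $\#S\ll B^{4dL^2/(K-1)}$. Finally
$K-1\ge4d^2/9$, so \eqref{eq:range} yields
\[
\frac{4dL^2}{K-1}\le\frac{9L^2}{d}\le\frac{144k^2(\log d)^2}{d}\le\frac1{9k^2}.\qedhere
\]
\end{proof}

Relations of very small size will be handled by a standard consequence of the fourth
moment case of Hua's lemma \cite{Hua}. We include the proof.

\begin{lemma}\label{lem:hua}
Let $j\le k$, and let $c_1,\dots,c_j$ be integers of which at least three are non-zero.
For every $\vep>0$, the equation $c_1x_1^d+\dots+c_jx_j^d=0$ has $O(B^{j-3/2+\vep})$
solutions in $[B]^j$, uniformly in the $c_i$.
\end{lemma}

\begin{proof}
Let $g(\theta):=\sum_{x\in[B]}e(\theta x^d)$. If $x^d-y^d=v\ne0$ with $x,y\in[B]$, then
$x-y$ divides $v$, and $v$ and $x-y$ determine $(x,y)$ by strict convexity. The divisor
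bound thus gives $\int_0^1|g|^4\ll B^{2+\vep}$. Also $\int_0^1|g|^2\le B$. Bound all
factors but three with $c_i\neq0$ trivially, and use H\"older's inequality and periodicity.
The number of solutions is then
\[
\int_0^1\prod_{i\le j}g(c_i\theta)\,d\theta\le B^{j-3}\int_0^1|g|^3
\le B^{j-3}\Big(\int_0^1|g|^2\int_0^1|g|^4\Big)^{1/2}\ll B^{j-3/2+\vep}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
A relation for an admissible $\vect x$ has at least three non-zero entries. Indeed,
\eqref{eq:sumzero} excludes a single non-zero entry. If there were exactly two, they would
be opposite and lie in the same half of $\vect c$, so two entries in that half of $\vect x$
would coincide.

Say that $\vect c$ \emph{ends at} $i$ if $c_i$ is its last non-zero entry. Let $J(\vect x)$
be the set of indices at which some relation for $\vect x$ of size at most $8B^2$ ends. It
suffices to fix a non-empty $J\subseteq[k]$ and bound the contribution to $\cN(B)$ of those
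admissible $\vect x$ with $J(\vect x)=J$. Put $\rho:=\#J$ and $j:=\min J$. Call such an
$\vect x$ \emph{special} if it has a relation of size at most $B^{\frac1{3k}}$ ending at $j$,
and \emph{ordinary} otherwise.

\smallskip
\emph{The number of relations for a given $\vect x$.} Sort the relations of size at most $B$
into $O(B^{\rho-1})$ classes according to their entries $c_i$ with $i\in J\setminus\{j\}$.
The difference of two distinct members of a class is a relation of size at most $2B$. It ends
at an index in $J$, which can only be $j$. Any two such differences $\vect c,\vect c'$ are
proportional, for otherwise $c_j'\vect c-c_j\vect c'$ would be a relation of size at most
$8B^2$ ending before $j$. So each class lies on a line. Its members are at distance at least
$1$ from one another, and at distance more than $B^{\frac1{3k}}$ if $\vect x$ is ordinary.
The number of relations of size at most $B$ is therefore
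\begin{equation}\label{eq:rel}
O(B^{\rho})\ \text{ if $\vect x$ is special},\qquad
O(B^{\rho-\frac1{3k}})\ \text{ if $\vect x$ is ordinary}.
\end{equation}

\smallskip
\emph{The number of $\vect x$.} Choose $x_1,\dots,x_k$ in order. If $i\notin J$, there are at
most $B$ choices for $x_i$. If $i\in J$, there are $O(B^{\frac2{9k^2}})$ choices. This follows
from Proposition \ref{prop:powers} with $8B^2$ in place of $B$, taking $w_\nu=-x_\nu^d$ for
$\nu<i$ and $w_\nu=0$ for $\nu\ge i$. As $\rho\le k$, the total number of $\vect x$ is
\begin{equation}\label{eq:all}
\ll B^{k-\rho+\frac2{9k}} .
\end{equation}
To count the special $\vect x$, first choose the relation of size at most $B^{\frac1{3k}}$, in
$O(B^{1/3})$ ways. Next choose $(x_1,\dots,x_j)$ using Lemma \ref{lem:hua}. Then choose the
remaining $k-j$ entries as before; exactly $\rho-1$ of their indices lie in $J$. The number of
special $\vect x$ is thus
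\begin{equation}\label{eq:special}
\ll B^{\frac13}\cdot B^{j-\frac32+\vep}\cdot B^{k-j-(\rho-1)+\frac2{9k}}
=B^{k-\rho+\frac2{9k}-\frac16+\vep}.
\end{equation}

By \eqref{eq:rel}, \eqref{eq:all} and \eqref{eq:special},
\[
\cN(B)\ll B^{k+\frac2{9k}}\big(B^{-\frac1{3k}}+B^{-\frac16+\vep}\big).
\]
Take $\vep=1/12$. Since $k\ge4$, the right-hand side is $O(B^{k-\frac1{9k}})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

What remains is the variance argument of Rudnick and Sarnak \cite{RS}, in the form used in
\cite{ALL,TY,LRT}. We give the details. By periodicity we may assume $\alpha\in[0,1]$. Put
\[
D_N(\alpha,f):=R_N(\alpha,f)-\int f,\qquad \delta:=\frac1{18k},\qquad N_m:=m^{8/\delta}.
\]

\begin{lemma}\label{lem:var}
For every $f\in C_c^\infty(\R^{\ell-1})$ we have
$\int_0^1|D_N(\alpha,f)|^2\,d\alpha\ll N^{-\delta}$.
\end{lemma}

\begin{proof}
Poisson summation in $\vect z$ turns \eqref{eq:R} into
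\begin{equation}\label{eq:fourier}
R_N(\alpha,f)=\frac1{N^\ell}\sum_{\vect n\in[N]^\ell}^{\ast}\ \sum_{\vect h\in\Z^{\ell-1}}
\widehat f\Big(\frac{\vect h}N\Big)\,e\Big(\alpha\sum_{i=1}^\ell a_i(\vect h)n_i^d\Big),
\end{equation}
where $a_i(\vect h):=h_i-h_{i-1}$ and $h_0=h_\ell=0$. The linear map
$\vect h\mapsto\vect a(\vect h)$ is injective, and the entries of $\vect a(\vect h)$ add up to
zero.

Let $\vep:=\delta/k$. The terms with $\vect h=\vect 0$ contribute $\int f+O(1/N)$. Those with
$|\vect h|>N^{1+\vep}$ contribute $O(1/N)$, because $\widehat f$ decays rapidly. Let
$E(\alpha)$ be the contribution of the other terms. On expanding $|E|^2$ and integrating, a pair
of terms $(\vect n,\vect h)$, $(\vect n',\vect h')$ survives only if
$(\vect a(\vect h),-\vect a(\vect h'))$ is a relation for the admissible vector
$(\vect n,\vect n')$. This relation has size at most $2N^{1+\vep}$. By Theorem \ref{thm:count},
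\[
\int_0^1|E(\alpha)|^2\,d\alpha\ll N^{-k}\cN(2N^{1+\vep})
\ll N^{-k+(1+\vep)(k-2\delta)}\le N^{-\delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sandwich}
There is a countable set $\cF\subset C_c^\infty(\R^{\ell-1})$ with the following property. If
$D_{N_m}(\alpha,f)\to0$ as $m\to\infty$ for every $f\in\cF$, then $\cX_\alpha^d$ has Poissonian
$\ell$-point correlation.
\end{lemma}

\begin{proof}
By a box we mean a product of bounded intervals of positive length. For each box with rational
vertices and each integer $q\ge1$, put into $\cF$ a smooth, compactly supported minorant and
majorant of its indicator function, with integrals differing by less than $1/q$. Since
$R_N(\alpha,f)$ is monotone in $f$, the hypothesis gives
$R_{N_m}(\alpha,1_I)\to\operatorname{vol}I$ for all rational boxes $I$, and hence for all boxes.

Given a box $I$, let $I^-$ and $I^+$ be its dilates about its centre by the factors $1-\vep$ and
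$1+\vep$. Since $N_{m+1}/N_m\to1$, for large $m$ and $N_m\le N\le N_{m+1}$ we have
$N_m^{-1}I^-\subseteq N^{-1}I\subseteq N_{m+1}^{-1}I^+$. Consequently
\[
N_mR_{N_m}(\alpha,1_{I^-})\le NR_N(\alpha,1_I)\le N_{m+1}R_{N_{m+1}}(\alpha,1_{I^+}).
\]
Letting $N\to\infty$ and then $\vep\to0$ gives $R_N(\alpha,1_I)\to\operatorname{vol}I$. Finally,
every real $f\in C_c^\infty(\R^{\ell-1})$ lies between two step functions whose integrals are
arbitrarily close. So $R_N(\alpha,f)\to\int f$, and complex $f$ follow by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $f\in\cF$, Lemma \ref{lem:var} gives
\[
\int_0^1\sum_{m\ge1}|D_{N_m}(\alpha,f)|^2\,d\alpha\ll\sum_{m\ge1}m^{-8}<\infty .
\]
Hence $D_{N_m}(\alpha,f)\to0$ for almost every $\alpha$. As $\cF$ is countable, Lemma
\ref{lem:sandwich} applies to almost every $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{s:dim}

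As in \cite{ALL}, we combine the variance estimate with a bound for the derivative. Fix
$f\in\cF$ and put $C:=d+\ell+1$. Differentiating \eqref{eq:fourier} gives
\[
\frac{\partial}{\partial\alpha}D_N(\alpha,f)
\ll N^d\sum_{\vect h\in\Z^{\ell-1}}|\vect h|\,\Big|\widehat f\Big(\frac{\vect h}N\Big)\Big|
\ll N^{C-1}.
\]
Divide $[0,1]$ into $N^C$ equal intervals. Call one of them \emph{$N$-bad} if
$|D_N(\alpha,f)|>N^{-\delta/4}$ at some point of it. For large $N$, the derivative bound shows
that $|D_N(\alpha,f)|\ge\frac12N^{-\delta/4}$ throughout every $N$-bad interval. By Lemma
\ref{lem:var}, there are $O(N^{C-\delta/2})$ such intervals.

If $D_{N_m}(\alpha,f)\not\to0$, then $\alpha$ lies in an $N_m$-bad interval for infinitely many
$m$. So, for any $m_0$, the set of such $\alpha$ is covered by the $N_m$-bad intervals with
$m\ge m_0$. Let $\sigma:=1-\delta/(4C)$. The sum of the $\sigma$-th powers of the lengths of these
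intervals is
\[
\ll\sum_{m\ge m_0}N_m^{C-\delta/2-C\sigma}=\sum_{m\ge m_0}m^{-2},
\]
which tends to $0$ as $m_0\to\infty$. The set therefore has Hausdorff dimension at most
$\sigma=1-\frac1{144\ell(d+\ell+1)}$. The same holds for the countable union of these sets over
$f\in\cF$, and by Lemma \ref{lem:sandwich} this union contains every exceptional
$\alpha\in[0,1]$. \qed

\begin{thebibliography}{LRT}

\bibitem[ALL]{ALL} C.~Aistleitner, G.~Larcher and M.~Lewko, \emph{Additive energy and the
Hausdorff dimension of the exceptional set in metric pair correlation problems}, with an appendix
by J.~Bourgain, Israel J. Math. \textbf{222} (2017), 463--485.

\bibitem[BP]{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals},
Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[HB]{HB} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces},
Ann. of Math. (2) \textbf{155} (2002), 553--595.

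\bibitem[Hua]{Hua} L.-K.~Hua, \emph{On Waring's problem}, Quart. J. Math. \textbf{9} (1938),
199--202.

\bibitem[J]{J} V.~Jarn\'ik, \emph{Zur metrischen Theorie der diophantischen Approximationen},
Prace Mat.-Fiz. \textbf{36} (1928--29), 91--106.

\bibitem[LRT]{LRT} C.~Lutsko, N.~Rome and N.~Technau, \emph{Poissonian correlations of
$\alpha n^d$ mod $1$}, preprint (2026), arXiv:2605.06974.

\bibitem[LT]{LT} C.~Lutsko and N.~Technau, \emph{$m$-point correlations of the fractional parts
of $\alpha n^\theta$}, Amer. J. Math. \textbf{148} (2026), 569--597.

\bibitem[M]{M} O.~Marmon, \emph{Sums and differences of four $k$th powers}, Monatsh. Math.
\textbf{164} (2011), 55--74.

\bibitem[RS]{RS} Z.~Rudnick and P.~Sarnak, \emph{The pair correlation function of fractional
parts of polynomials}, Comm. Math. Phys. \textbf{194} (1998), 61--70.

\bibitem[RZ]{RZ} Z.~Rudnick and A.~Zaharescu, \emph{The distribution of spacings between
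fractional parts of lacunary sequences}, Forum Math. \textbf{14} (2002), 691--712.

\bibitem[Sal]{Sal} P.~Salberger, \emph{Counting rational points on projective varieties}, Proc.
Lond. Math. Soc. (3) \textbf{126} (2023), 1092--1133.

\bibitem[SW]{SW} P.~Salberger and T.~D.~Wooley, \emph{Rational points on complete intersections
of higher degree, and mean values of Weyl sums}, J. Lond. Math. Soc. (2) \textbf{82} (2010),
317--342.

\bibitem[Sh]{Sh} A.~B.~Shidlovskii, \emph{Transcendental Numbers}, de Gruyter, Berlin, 1989.

\bibitem[TW]{TW} N.~Technau and A.~Walker, \emph{On the triple correlations of fractional parts
of $n^2\alpha$}, Canad. J. Math. \textbf{74} (2022), 1347--1384.

\bibitem[TY]{TY} N.~Technau and N.~Yesha, \emph{On the correlations of $n^\alpha$ mod $1$},
J. Eur. Math. Soc. \textbf{25} (2023), 4123--4154.

\end{thebibliography}

\end{document}
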